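\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\reg}{\mu^{\mathrm r}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{THE SPECTRUM OF TRANSFERABLE SATURATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Following Baldwin, Grossberg and Shelah, call saturation
\emph{$(\mu,\lambda)$-transferable in $T$} when $T$ has an expansion of the
same cardinality whose $\mu$-saturated models of size at least $\lambda$ all
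have $\lambda$-saturated reducts. We determine in ZFC, for every complete
theory in a language of any size, exactly which pairs of infinite cardinals
are transferable. One expansion witnesses all of them. For instance, $T$ is
superstable if and only if saturation is $(\aleph_0,\aleph_1)$-transferable.
We also characterize $(0,\lambda)$-transferability for $\lambda>|T|$ in
arbitrary languages. We show that it can fail for a totally transcendental
theory without the finite cover property, and that it is not absolute for
c.c.c.\ forcing.
\end{abstract}

\section{Introduction}

Baldwin, Grossberg and Shelah \cite{BGS} measured stability and the finite
cover property (f.c.p.) on a common scale, by asking how much saturation can
be gained in passing to a reduct.

\begin{definition}
Saturation is \underline{$(\mu,\lambda)$-transferable in $T$} if there is a
consistent $T_1\supseteq T$ with $|T_1|=|T|$ such that $M\rest L(T)$ is
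$\lambda$-saturated for every $\mu$-saturated $M\models T_1$ of cardinality at
least $\lambda$. Every model counts as $0$-saturated.
\end{definition}

Their main result \cite[Theorem 2.2]{BGS} concerns one value of $\mu$, namely
$\kappa(T)$ for stable $T$ and $|T|^+$ for unstable $T$. For this $\mu$, a
theory without the f.c.p.\ has transferability for every $\lambda$, and a
theory with the f.c.p.\ has it for no $\lambda>2^{|T|}$. They also treat
$\mu=\aleph_0$ when $\lambda>2^{|T|}$, and they characterize stability when
the GCH fails at some cardinal $\geq|T|$.

We decide every pair of infinite cardinals for every theory. Let $\reg$ be the
least regular cardinal $\geq\mu$. By Theorem~\ref{main}, the cardinals
$\lambda$ for which saturation is $(\mu,\lambda)$-transferable are as follows.
\begin{center}
\begin{tabular}{l|l}
$T$ unstable, or stable with $\kappa(T)>\reg$ & $\lambda\leq\reg$\\
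$T$ stable with the f.c.p., $\kappa(T)\leq\reg$ &
   $\lambda\leq 2^{|T|}+2^{<\reg}$\\
$T$ without the f.c.p., $\kappa(T)\leq\reg$ & all $\lambda$
\end{tabular}
\end{center}
We then turn to $\mu=0$. For countable theories this level consists, by a
theorem of Shelah, of the $\omega$-stable theories without the f.c.p.\
\cite[Fact 2.1]{BGS}. It is the one level which \cite{BGS} does not describe
for uncountable languages. Theorem~\ref{zero} gives a criterion valid in all
languages. Theorem~\ref{tower} shows that no criterion can be absolute for
c.c.c.\ forcing.

The link between the f.c.p.\ and saturation goes back to Keisler \cite{Ke}.
Shelah \cite[VI \S5]{Sh} computed the saturation of regular ultrapowers of
countable stable theories from the sizes of pseudofinite sets. Malliaris and
Shelah \cite{MS2} adapted this to the interpretability order, and Ulrich
\cite{Ul} computed the saturation of models of countable stable theories
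inside nonstandard models of set theory. For countable $T$ and regular $\mu$
the positive half of Theorem~\ref{main} is close to these results. They do not
cover uncountable languages, where $\mu$ may be smaller than $|T|$. Other
borrowed arguments are credited where they occur.

Throughout, $T$ is a complete theory with infinite models in the language $L$,
and $|T|=|L|+\aleph_0$. Letters such as $a,b,y$ may denote finite tuples, and
$S(A)$ is the set of complete $1$-types over $A$ in the language $L$. Forking,
averages and Morley sequences always refer to $T$. For stable $T$, $\kappa(T)$
is the least infinite cardinal which is not the length of a forking chain, so
$T$ is superstable exactly when $\kappa(T)=\aleph_0$. An indiscernible
\emph{sequence} is allowed to be constant, as a Morley sequence of a realized
type is.

\begin{definition}
$T$ has the \underline{finite cover property} if there is a formula
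$\phi(x;y)$ such that, for every $n$, some finite set of instances $\phi(x;a)$
is inconsistent although each of its subsets of size at most $n$ is
consistent.
\end{definition}

Theories without the f.c.p.\ are stable \cite[II.4.2]{Sh}. We use the
following standard results from Chapters II and III of \cite{Sh}.

\begin{fact}\label{stab}
Let $T$ be stable.
\begin{enumerate}
\item $\kappa(T)\leq|T|^+$, and every $p\in S(A)$ does not fork over some
subset of $A$ of size $<\kappa(T)$. Types over models are stationary. A type
finitely satisfiable in a model does not fork over that model.
\item Infinite indiscernible sequences are totally indiscernible. For each
$\phi(x;y)$ there is $k_\phi<\omega$ such that, for every such sequence $\I$
and every $a$, one of $\phi(x;a)$, $\neg\phi(x;a)$ holds of fewer than
$k_\phi$ terms of $\I$. Thus the formulas over $A$ which hold of almost all
terms form a type $\Av(\I,A)\in S(A)$.
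\item If $K\prec M$, $p\in S(M)$ does not fork over $K$, and $\I$ is an
infinite Morley sequence of $p\rest K$, then $\I$ is indiscernible over $K$
and $\Av(\I,M)=p$.
\item If $\I$ is an infinite indiscernible set and $a$ is finite, fewer than
$\kappa(T)$ elements of $\I$ fail to realize $\Av(\I,a)$. Consequently
$\Av(\I,A)$ is realized in $\I$ whenever $|A|+\kappa(T)<|\I|$.
\item $T$ has a saturated model of cardinality $(2^{|T|})^+$.
\end{enumerate}
\end{fact}

\begin{fact}\label{count}
Let $\kappa\geq|T|$. If $T$ is unstable, or if $T$ is stable and
$\kappa<\kappa^{<\kappa(T)}$, then there is a set $A$ with
$|A|=\kappa<|S(A)|$.
\end{fact}

We also need one fact about ultrapowers \cite[\S4.3]{CK}. The last fact comes
from the usual model of Martin's axiom \cite[Chapters II and VIII]{Ku} and is
used only in Theorem~\ref{tower}.

\begin{fact}\label{ultra}
Every infinite cardinal $\rho$ carries a regular ultrafilter $D$. For such $D$
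and any structure $N$, every finitely satisfiable set of at most $\rho$
formulas over $N$ is realized in $N^\rho/D$.
\end{fact}

\begin{fact}\label{MA}
For every infinite cardinal $\theta$ there is a c.c.c.\ forcing extension in
which the following holds. If a family of at most $\theta$ subsets of $\omega$
has all its finite intersections infinite, then it has a pseudo-intersection,
that is, an infinite set almost contained in each of its members.
\end{fact}

\section{The transferability spectrum}

We begin with infinite $\mu$.

\begin{theorem}\label{main}
Every complete theory $T$ has an expansion $T^*$ with $|T^*|=|T|$ such that
the following are equivalent for all infinite $\mu$ and $\lambda$.
\begin{enumerate}
\item Saturation is $(\mu,\lambda)$-transferable in $T$.
\item $T^*$ witnesses that saturation is $(\mu,\lambda)$-transferable in $T$.
\item At least one of the following holds:
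\begin{enumerate}
\item $\lambda\leq\reg$;
\item $T$ is stable, $\kappa(T)\leq\reg$, and
      $\lambda\leq 2^{|T|}+2^{<\reg}$;
\item $T$ does not have the f.c.p.\ and $\kappa(T)\leq\reg$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We first define $T^*$. Three lemmas then give (3) implies (2), and two more
give (1) implies (3). The definition combines three devices which appear
separately in \cite{BGS}: functions enumerating large indiscernible sets, codes
for finite sets, and Skolem functions (there credited to Casanovas \cite{Ca}).

Put $\theta=|T|$. Call a set $X$ \emph{homogeneous} for a formula
$\phi(x_1,\dots,x_n;b)$ if the formula holds of every $n$-tuple of distinct
elements of $X$. There is $N\models T$ of cardinality $2^\theta$ such that
every $L$-formula over $N$ with arbitrarily large finite homogeneous sets has
a homogeneous subset of $N$ of size $2^\theta$. Indeed, take the union of an
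elementary $\omega$-chain of models of size $2^\theta$, using compactness to
provide in each model the sets required for formulas over its predecessor.

We may assume that the universe of $N$ is $H(\theta^+)$, the collection of
sets of hereditary cardinality at most $\theta$. Expand $N$ to $N^*$ by adding:
\begin{itemize}
\item the membership relation and a well-ordering of the universe;
\item a constant $c_\alpha$ naming each ordinal $\alpha<\theta$;
\item a binary function $F$ such that every $F(e,\cdot)$ is injective, and
such that each $L$-formula over $N$ with arbitrarily large finite homogeneous
sets has the range of some $F(e,\cdot)$ as a homogeneous set.
\end{itemize}
The last clause can be met because there are only $2^\theta$ formulas over
$N$. Let $T^*=\Th(N^*)$. Then $|T^*|=\theta$.

Let $M\models T^*$. For $s\in M$ write $[s]=\{a\in M: M\models a\in s\}$, and
call $s$ \emph{pseudofinite} if $M\models$ ``$s$ is finite''. Since
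$H(\theta^+)$ contains each of its finite subsets, elementary facts about
finite sets and sequences hold in $M$ for pseudofinite ones. In particular, a
definable subset of a pseudofinite set is coded by a pseudofinite element.

We compute $\dcl$ in the language of $T^*$. The well-ordering provides
definable Skolem functions, so $\dcl(B)\prec M$ for every $B\subseteq M$. A
formula over $\dcl(B)$ is equivalent to one over $B$. Hence:
\begin{itemize}
\item[$(\dagger)$] if $M$ is $\nu$-saturated and $|B|<\nu$, then $M$ realizes
every finitely satisfiable set of formulas over $\dcl(B)$.
\end{itemize}
This holds even though $\dcl(B)$ has at least $\theta$ elements, and it is
what lets us work with $\nu\leq\theta$.

The tree argument in the first lemma is that of Shelah \cite[VI.2.6]{Sh} and
Pabion \cite{Pa}; see also \cite{MS1}, and \cite[\S5]{KRS1} for singular
cardinals. The last paragraph of the proof removes the restriction on the size
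of the language.

\begin{lemma}\label{singular}
If $\mu$ is singular, every $\mu$-saturated $M\models T^*$ is
$\mu^+$-saturated.
\end{lemma}

\begin{proof}
Cofinalities are regular, so a linear order of size at most $\mu$ has a
cofinal subset and a coinitial subset of size $<\mu$. Also, every
$A\subseteq M$ of size at most $\mu$ lies in $[s]$ for some pseudofinite $s$.
To see this, write $A$ as a union of $\cf\mu$ sets of size $<\mu$. By
saturation each is covered by a pseudofinite set, and by saturation again
these $\cf\mu$ sets are subsets of a single pseudofinite set.

We first realize a finitely satisfiable set $\{\phi_\alpha(x):\alpha<\mu\}$ of
formulas over $M$. We may assume it is closed under conjunction. Choose a
pseudofinite $s$ containing a solution of each $\phi_\alpha$, and let
$s_\alpha$ be the set $\{x\in s:\phi_\alpha(x)\}$ of $M$. In this proof a
\emph{sequence} is an element $t$ which $M$ regards as a finite sequence of
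subsets of $s$, and $\bigcap t$ is the set of members of $s$ lying in every
term of $t$. Call $t$ \emph{good} if $\bigcap t$ meets $s_\beta$ for every
$\beta<\mu$.

We construct good sequences $t_\alpha$, for $\alpha\leq\mu$, each an initial
segment of the later ones. Let $t_0$ be empty. Obtain $t_{\alpha+1}$ by
appending $s_\alpha$ to $t_\alpha$; it is good by closure under conjunction.
Let $\delta\leq\mu$ be a limit, and let $C\subseteq\delta$ be cofinal with
$|C|<\mu$. By saturation some sequence $u$ extends $t_\alpha$ for all
$\alpha\in C$, hence for all $\alpha<\delta$. For $\beta<\mu$ let $n_\beta$ be
the largest natural number $n\leq\lg(u)$ of $M$ such that $\bigcap(u\rest n)$
meets $s_\beta$. Since each $t_\alpha$ is good,
\[
 \lg(t_\alpha)\leq n_\beta\qquad(\alpha<\delta,\ \beta<\mu).
\]
The set $\{n_\beta:\beta<\mu\}$ has a coinitial subset of size $<\mu$. Using
this subset and $C$, saturation gives $n$ with
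$\lg(t_\alpha)\leq n\leq n_\beta$ for all $\alpha<\delta$ and $\beta<\mu$.
Then $t_\delta=u\rest n$ is as required. At the end, $\bigcap t_\mu$ is
nonempty, and any of its members satisfies every $\phi_\alpha$.

Now let $A=\{a_\alpha:\alpha<\mu\}\subseteq M$. If $\theta\leq\mu$, a type
over $A$ has at most $\mu$ formulas and we are done. If $\mu<\theta$, apply
what we have proved to the $\mu$ formulas ``$x$ is a function and
$x(c_\alpha)=a_\alpha$''. They are finitely satisfiable, so some $f\in M$
satisfies them all. Then $A\subseteq\dcl(f)$, and $(\dagger)$ applies.
\end{proof}

\begin{lemma}\label{size}
Let $\nu$ be infinite and let $M\models T^*$ be $\nu$-saturated. If $s$ is
pseudofinite and $[s]$ is infinite, then $|[s]|\geq 2^\theta+2^{<\nu}$.
\end{lemma}

\begin{proof}
In $M$, let $m$ be the largest natural number with $2^m\leq|s|$. Then $m$ is
nonstandard, and $M$ contains an injection from the power set of $m$ into $s$.

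Suppose $A\subseteq\dcl(B)$ and $|B|<\nu$. As $m$ is nonstandard, $(\dagger)$
gives $f\in M$ which is an injection from a pseudofinite set into $m$ and has
every $a\in A$ in its domain. For each $Z\subseteq A$ the set
\[
 \{y\subseteq m\}\cup\{f(a)\in y:a\in Z\}\cup\{f(a)\notin y:a\in A\setminus Z\}
\]
is finitely satisfiable and has parameters in $\dcl(B\cup\{f,m\})$, so it is
realized. Different sets $Z$ give different realizations. Hence
$|[s]|\geq2^{|A|}$.

Take $B=\emptyset$ and $A=\{c_\alpha:\alpha<\theta\}$ to get
$|[s]|\geq2^\theta$. Let $A=B$ range over the subsets of $M$ of size $<\nu$ to
get $|[s]|\geq2^{<\nu}$.
\end{proof}

\begin{lemma}\label{morley}
Let $T$ be stable, $\nu\geq\kappa(T)$, and let $M\models T^*$ be
$\nu$-saturated. Every nonalgebraic $p\in S(M)$ is the average of an
indiscernible set $\I\subseteq M$ with $|\I|\geq2^\theta+2^{<\nu}$. If $T$
does not have the f.c.p., we can take $|\I|=|M|$.
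\end{lemma}

\begin{proof}
Choose $B\subseteq M$ of size $<\nu$ over which $p$ does not fork, and let
$K=\dcl(B)$. In an elementary extension of $M\rest L$ take a Morley sequence
$a_1,a_2,\dots$ of $p\rest K$. Its terms are distinct and form an
indiscernible set over $K$. Let $\Phi$ consist of the $L$-formulas
$\phi(x_1,\dots,x_n;b)$, with $n\geq2$ and $b\in K$, which hold of
$a_1,\dots,a_n$. An infinite $\I\subseteq M$ homogeneous for every member of
$\Phi$ is a Morley sequence of $p\rest K$ in any enumeration, so it has
average $p$ by Fact~\ref{stab}(3). By elementarity, each finite subset of
$\Phi$ has arbitrarily large finite common homogeneous sets in $M$.

Consider the formulas in the variable $s$ saying that $s$ is finite, that it
has at least $n$ members (for each $n<\omega$), and that it is homogeneous for
$\phi$ (for each $\phi\in\Phi$). They are finitely satisfiable and over $K$.
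By $(\dagger)$ they have a realization $s$, and by Lemma~\ref{size} the set
$\I=[s]$ is large enough.

Now assume $T$ does not have the f.c.p. We claim that for each
$\phi(x_1,\dots,x_n;y)$ with $n\geq2$ there is $k$ such that, for every $b$,
each finite set $X$ of size at least $k$ which is homogeneous for
$\phi(\bar x;b)$ has a homogeneous proper extension. (This is a variant of
\cite[II.4.6]{Sh}.) Let $\psi(x_1;x_2,\dots,x_n,y)$ say that the $x_i$ are
distinct and that $\phi$ holds of each of their permutations. Choose $m\geq1$
such that a finite set of instances of $\psi$ is consistent whenever its
subsets of size at most $m$ are, and put $k=mn$. Any $m$ of the formulas
\[
 \psi(x;d_2,\dots,d_n,b)\qquad(d_2,\dots,d_n\in X\text{ distinct})
\]
mention fewer than $k$ elements $d_i$, and any other element of $X$ satisfies
them. So the whole set has a solution. This solution lies outside $X$ and can
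be added to $X$, which proves the claim.

By the claim and the choice of $F$, the theory $T^*$ says: for every $y$, if
$\phi(\bar x;y)$ has a homogeneous set of size $k$, then the range of some
$F(e,\cdot)$ is homogeneous for it. The set $\Phi$ is closed under conjunction
(after adding dummy variables). Therefore the formulas ``the range of
$F(e,\cdot)$ is homogeneous for $\phi$'', for $\phi\in\Phi$, are finitely
satisfiable in $M$. By $(\dagger)$ some $e\in M$ satisfies them all. Let $\I$
be the range of the injection $F(e,\cdot)$.
\end{proof}

We turn to the negative results. For unstable $T$ and $\nu>|T|$ the next lemma
is in \cite[\S2.3]{KRS2}, which follows \cite[Fact 2.5]{KSS}; compare also
\cite[Lemma 2.8]{BGS}. We use the counting argument of \cite{KRS2}.

\begin{lemma}\label{split}
Let $\nu$ be regular. Suppose that $T$ is unstable, or stable with
$\kappa(T)>\nu$. Then every consistent $T_1\supseteq T$ has arbitrarily large
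$\nu$-saturated models whose $L$-reducts are not $\nu^+$-saturated.
\end{lemma}

\begin{proof}
Let $\kappa>|T_1|+\nu$ be any strong limit cardinal of cofinality $\nu$. Since
$\kappa^\nu>\kappa$, Fact~\ref{count} gives a set $A$ with
$|A|=\kappa<|S(A)|$. We may take $A$ inside a $\kappa^+$-saturated model
$\mathfrak C$ of $T_1$. Write $A=\bigcup_{i<\nu}A_i$ with $|A_i|<\kappa$.
Choose a continuous chain of models $M_i\prec\mathfrak C$, for $i<\nu$, each
of size $<\kappa$, such that $M_{i+1}$ contains $A_i$ and realizes every
$L(T_1)$-type over $M_i$. The union $M$ is $\nu$-saturated, and
$|M|=\kappa<|S(M)|$.

A type $p\in S(M)$ \emph{splits} over $M_i$ if it contains a formula
$\phi(x;a)\wedge\neg\phi(x;b)$ with $\tp_L(a/M_i)=\tp_L(b/M_i)$. A type which
does not split over $M_i$ is determined by the set of pairs
$(\phi,\tp_L(a/M_i))$ for which it contains $\phi(x;a)$. There are at most
$2^{2^{|M_i|+|T|}}<\kappa$ such types. So some $p\in S(M)$ splits over every
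$M_i$, say through $\phi_i(x;a_i)\wedge\neg\phi_i(x;b_i)$. No element of $M_i$
satisfies this formula. These formulas thus form an $L$-type with at most
$\nu$ parameters which $M$ omits.
\end{proof}

The last lemma iterates Keisler's ultrapower argument \cite{Ke}.

\begin{lemma}\label{fcp}
Let $T$ have the f.c.p., let $\nu$ be regular, and put
$\chi=2^\theta+2^{<\nu}$. Every consistent $T_1\supseteq T$ with
$|T_1|=\theta$ has arbitrarily large $\nu$-saturated models whose $L$-reducts
are not $\chi^+$-saturated.
\end{lemma}

\begin{proof}
Take a model of $T_1$ as large as desired, and let $\phi(x;y)$ witness the
f.c.p. For each $n$ choose in this model a finite set $X_n$ of tuples such
that $\{\phi(x;a):a\in X_n\}$ is inconsistent while its subsets of size at
most $n$ are consistent. Choose distinct elements $d_n$. Expand the model to
$N_0$ by the relation $R=\{(d_n,a):n<\omega,\ a\in X_n\}$ and by a predicate
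$P$ for the countable set of entries of the tuples in $\bigcup_nX_n$.

For $i<\nu$ let $D_i$ be a regular ultrafilter on $\rho_i=\theta+|i|$. Form
the continuous elementary chain with $N_{i+1}=N_i^{\rho_i}/D_i$, and let $M$
be its union. A set $A\subseteq M$ of size $<\nu$ lies in some $N_i$ with
$|A|\leq\rho_i$. By Fact~\ref{ultra}, every type over $A$ is realized in
$N_{i+1}$. So $M$ is $\nu$-saturated.

We have $\chi^{\rho_i}=\chi$ for all $i<\nu$. Indeed, if $\nu\leq\theta^+$
then $\chi=2^\theta$ and $\rho_i=\theta$. Otherwise $\chi=2^{<\nu}$ and
$\rho_i<\nu$, and $(2^{<\nu})^{<\nu}=2^{<\nu}$ because $\nu$ is regular. As
also $\nu\leq\chi$, induction along the chain gives $|P^M|\leq\chi$.

For $d\in M$ let $p_d=\{\phi(x;a):M\models R(d,a)\}$. The statements ``$p_z$
has no solution'' and ``any $n$ members of $p_z$ have a common solution'' are
first order in $z$. Finitely many of them are satisfied by $d_n$ for large
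$n$, so some $d\in M$ satisfies them all. Then $p_d$ is a consistent $L$-type
over $P^M$ which $M$ omits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\nu=\reg$. Trivially (2) implies (1).

Assume (3), and let $M\models T^*$ be $\mu$-saturated with $|M|\geq\lambda$.
By Lemma~\ref{singular}, $M$ is $\nu$-saturated, which settles the case
$\lambda\leq\nu$. So let $\lambda>\nu$, and assume (b) or (c). Given a type
over $A\subseteq M$ with $|A|<\lambda$, extend it to $p\in S(M)$. If $p$ is
algebraic, it is realized in $M$. Otherwise Lemma~\ref{morley} gives an
indiscernible set $\I\subseteq M$ with average $p$ and
$|\I|\geq\lambda>|A|+\kappa(T)$. By Fact~\ref{stab}(4), $p\rest A$ is realized
in $\I$. This proves (2).

Assume that (3) fails, so that $\lambda>\nu$. If $T$ is unstable or
$\kappa(T)>\nu$, then (1) fails by Lemma~\ref{split}. Otherwise $T$ has the
f.c.p.\ and $\lambda>2^\theta+2^{<\nu}$, and (1) fails by Lemma~\ref{fcp}.
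\end{proof}

The following consequences can be read off from the theorem. The first two
give the optimal values of both cardinals in \cite[Theorem 2.2]{BGS}.

\begin{corollary}\label{sharp}
Let $T$ be a complete theory.
\begin{enumerate}
\item If $T$ is stable with the f.c.p., saturation is
$(\kappa(T),\lambda)$-transferable exactly when $\lambda\leq2^{|T|}$.
\item Suppose $T$ does not have the f.c.p. The least infinite $\mu$ such that
saturation is $(\mu,\lambda)$-transferable for all $\lambda$ is $\kappa(T)$,
unless $\kappa(T)$ is the successor of a singular cardinal, in which case it
is that singular cardinal.
\item For regular $\nu\leq|T|$, saturation is $(\nu,\nu^+)$-transferable if
and only if $T$ is stable and $\kappa(T)\leq\nu$. In particular, $T$ is
superstable if and only if saturation is $(\aleph_0,\aleph_1)$-transferable.
\end{enumerate}
\end{corollary}

A remark in \cite{BGS} recovers $\kappa(T)$ from transferability under the
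GCH, provided that $\kappa(T)$ is not the successor of a singular cardinal.
Part (2) needs no GCH, and shows that the exception is a real one. Part (3)
shows that the hypothesis $\lambda>2^{|T|}$ of \cite[Theorem 2.5]{BGS} must be
retained when that theorem is restated for countable theories, as at the end
of \cite{BGS} and in \cite[\S2]{MS2}. The set-theoretic hypothesis of
\cite[Theorem 2.6]{BGS} is also necessary, in the following sense.

\begin{corollary}
For an infinite cardinal $\theta$ the following are equivalent.
\begin{enumerate}
\item $2^\rho>\rho^+$ for some $\rho\geq\theta$.
\item There are infinite $\mu,\lambda$ such that, among theories of
cardinality $\theta$, saturation is $(\mu,\lambda)$-transferable exactly in
the stable ones.
\end{enumerate}
\end{corollary}

\begin{proof}
Given (1), use the pair $(\rho^+,\rho^{++})$, as in \cite{BGS}. Suppose (1)
fails. Then $2^\theta+2^{<\nu}=\nu$ for every regular $\nu>\theta$. Consider
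the set ${}^\theta\omega$ with the relations $f\rest i=g\rest i$, for
$i<\theta$. Let $T$ be the theory of its disjoint union with an equivalence
relation having one class of each positive finite size. Then $T$ is stable
with the f.c.p., $|T|=\theta$, and $\kappa(T)=\theta^+$. By
Theorem~\ref{main}, saturation is $(\mu,\lambda)$-transferable in $T$ exactly
when $\lambda\leq\reg$. The same is true of every unstable theory, so (2)
fails.
\end{proof}

We now consider $\mu=0$. Here $(\dagger)$ is not available, and what takes its
place is a condition on ultraproducts of types. Let $N\models T$, let
$n\geq1$, and let $D$ be an ultrafilter on the set $N^n$, possibly principal.
Write $N_D$ for the ultrapower of $N$ by $D$, and $b_D\in(N_D)^n$ for the
class of the identity map. A map $\sigma:N^n\to S(N)$ determines a type
$\sigma/D\in S(N_D)$ by
\[
 \phi(x;a/D)\in\sigma/D\iff\{b\in N^n:\phi(x;a(b))\in\sigma(b)\}\in D.
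\]

\begin{definition}
A stable theory $T$ has the \underline{selection property} if for every
$N\models T$ and $n\geq1$ there is a set $\Sigma$ of at most $|T|$ maps
$N^n\to S(N)$ with the following property. For every ultrafilter $D$ on $N^n$,
every $p\in S(N_D)$ which does not fork over $b_D$ equals $\sigma/D$ for some
$\sigma\in\Sigma$.
\end{definition}

Upward and downward transfer for pseudo-elementary classes is studied in
\cite[VIII \S4]{Sh}, and we use Ehrenfeucht--Mostowski models in the customary
way. The point of the next theorem is condition (1), which mentions no
expansion of $T$.

\begin{theorem}\label{zero}
For a complete theory $T$ of any cardinality the following are equivalent.
\begin{enumerate}
\item $T$ is superstable and has the selection property.
\item Saturation is $(0,\lambda)$-transferable in $T$ for every uncountable
$\lambda$.
\item Saturation is $(0,\lambda)$-transferable in $T$ for some $\lambda>|T|$.
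\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (2) implies (3).

Assume (3), with witness $T_1$. We may suppose that $T_1$ has Skolem
functions. Saturation is $(\aleph_0,\lambda)$-transferable, so $T$ is
superstable by Theorem~\ref{main}. Fix $N\models T$ and $n$. Choose
$N'\models T_1$ with $N\prec N'\rest L$ which contains a sequence
$(e_\alpha:\alpha<\lambda)$ of distinct elements, $L(T_1)$-indiscernible over
$N$. For a term $\tau(y,z_1,\dots,z_m)$ of $L(T_1)$, with $y$ of length $n$,
put
\[
 \sigma_\tau(b)=\tp_L(\tau(b,e_u)/N)\qquad(b\in N^n).
\]
Here $u$ is an increasing $m$-tuple from $\lambda$, whose choice does not
matter. We show that these $|T|$ maps suffice.

Let $D$ be an ultrafilter on $N^n$, and let $N'_D\supseteq N_D$ be the
ultrapower of $N'$ by $D$. By {\L}o\'s's theorem, $\tau(b_D,e_u)$ realizes
$\sigma_\tau/D$ for every increasing $u$. Let $M\prec N'_D$ be the Skolem hull
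of $b_D$ and the $e_\alpha$. It has cardinality $\lambda$, so $M\rest L$ is
$|T|^+$-saturated.

Suppose $p\in S(N_D)$ does not fork over $b_D$, and let $p'$ be its nonforking
extension to $N'_D$. Choose $K\prec M\rest L$ of size $|T|$ containing $b_D$.
Then $M$ contains a Morley sequence of $p'\rest K$ of length $|T|^+$. Each of
its terms has the form $\tau(b_D,e_u)$, and infinitely many terms share the
same $\tau$. These terms all realize $\sigma_\tau/D$, while by
Fact~\ref{stab}(3) their average over $N_D$ is $p$. So $p=\sigma_\tau/D$,
proving (1).

Assume (1). Take a saturated $N\models T$ with $|N|>|T|$, and for each $n$ let
$\Sigma_n$ witness the selection property. Each $q\in S(N)$ does not fork over
some submodel of size $|T|$. By saturation, $q$ is therefore the average of an
indiscernible sequence in $N$ of length $|N|$. Index this sequence by the
elements of $N$, as $(d_{q,z}:z\in N)$. Expand $N$ to $N^+$ by the functions
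\[
 F_\sigma(b,z)=d_{\sigma(b),z}\qquad(n\geq1,\ \sigma\in\Sigma_n),
\]
and let $T_1=\Th(N^+)$. Then $|T_1|=|T|$.

For $M\models T_1$, $\sigma\in\Sigma_n$ and $b\in M^n$, the family
$(F_\sigma(b,z):z\in M)$ is totally $L$-indiscernible, since this is expressed
by sentences true in $N^+$. Let $q^M_{\sigma,b}\in S(M)$ be its average. By
Fact~\ref{stab}(2),
\[
 \phi(x;a)\in q^M_{\sigma,b}\iff
 M\models\exists^{\geq k_\phi}z\ \phi(F_\sigma(b,z);a).
\]
We note two consequences.
\begin{itemize}
\item[(i)] If $M\prec M'$, then $q^{M'}_{\sigma,b}$ is the average over $M'$
of a family lying in $M$. So it is finitely satisfiable in $M$, and it is the
nonforking extension of $q^M_{\sigma,b}$.
\item[(ii)] If $M$ is the ultrapower $N^+_D$, then $q^M_{\sigma,b_D}=\sigma/D$
by {\L}o\'s's theorem.
\end{itemize}

Let $M\models T_1$ be uncountable and let $p\in S(M)$ be nonalgebraic. Choose
a tuple $b\in M^n$ over which $p$ does not fork. Let $D$ be an ultrafilter on
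$N^n$ containing $\psi(N^+)$ for every $\psi\in\tp_{L(T_1)}(b)$. Then
$(M,b)\equiv(N^+_D,b_D)$. So we may assume that $M$ and $N^+_D$ have a common
elementary extension $M'$ in which $b=b_D$.

Let $p'\in S(M')$ be the nonforking extension of $p$. It does not fork over
$b_D$, so $p'\rest N_D=\sigma/D$ for some $\sigma\in\Sigma_n$, and $p'$ is the
nonforking extension of $\sigma/D$. By (i) and (ii), so is
$q^{M'}_{\sigma,b}$. Hence $p'=q^{M'}_{\sigma,b}$, and so $p=q^M_{\sigma,b}$.
Since $p$ is nonalgebraic, the indiscernible family $(F_\sigma(b,z):z\in M)$
is not constant, and therefore its $|M|$ terms are distinct. By
Fact~\ref{stab}(4), $M$ realizes $p\rest A$ whenever $|A|<|M|$. Thus
$M\rest L$ is saturated, which proves (2).
\end{proof}

For countable $T$, comparison with \cite[Fact 2.1]{BGS} shows that condition
(1) amounts to $\omega$-stability without the f.c.p. One might expect that in
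general it follows from total transcendence without the f.c.p. It does not.

Recall that a \emph{tower} is a well-ordered sequence of infinite subsets of
$\omega$, decreasing modulo finite sets, which has no pseudo-intersection. The
least length $\mathfrak t$ of a tower is a regular cardinal with
$\aleph_1\leq\mathfrak t\leq2^{\aleph_0}$.

\begin{theorem}\label{tower}
There is a totally transcendental theory $T$ without the f.c.p., of
cardinality $\mathfrak t$, with the following properties.
\begin{enumerate}
\item Saturation is not $(0,\lambda)$-transferable in $T$ for any infinite
$\lambda$.
\item In some c.c.c.\ forcing extension, saturation is
$(0,\lambda)$-transferable in the same theory $T$ for every uncountable
$\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta=\mathfrak t$ and fix a tower $(B_\alpha:\alpha<\theta)$. Let
$\mathcal B$ be the Boolean algebra of subsets of $\omega$ generated by the
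$B_\alpha$ and the finite sets. It has cardinality $\theta$. A nonprincipal
ultrafilter $v$ of $\mathcal B$ is determined by $\{\alpha:B_\alpha\in v\}$,
which is an initial segment of $\theta$. So $\mathcal B$ has at most $\theta$
ultrafilters, also in any c.c.c.\ extension.

Let $N$ have universe $\{(n,k,j)\in\omega^3:k\leq n\}$. Let $E$ be the
equivalence relation of having the same first coordinate. Let $Q_m$ hold of
$(n,k,j)$ when $n=m$, and for $B\in\mathcal B$ let $P_B$ hold of $(n,k,j)$
when $k\in B$. Put $T=\Th(N)$.

In a model of $T$ each $Q_m$ is an $E$-class; call the other classes
\emph{generic}. The \emph{colour} of an element $a$ is the ultrafilter
$\{B\in\mathcal B:P_B(a)\}$. Say that a colour is \emph{allowed} in $Q_m$ if
it is principal at some $k\leq m$, and that every colour is allowed in a
generic class. Only allowed colours occur. For $B\neq\emptyset$, the set $P_B$
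has infinite intersection with every class except the $Q_m$ with $m<\min B$.
Hence an $\aleph_0$-saturated model has infinitely many generic classes, and
each of its classes has infinitely many elements of each allowed colour. The
finite partial isomorphisms between two such models thus form a back-and-forth
system, and $T$ eliminates quantifiers.

It follows that a nonalgebraic type over a set $A$ is given by an allowed
colour together with one of the following: a class $Q_m$, the class of an
element of $A$, or the statement that the class is generic and disjoint from
$A$. The same analysis applies when $\mathcal B$ is replaced by the subalgebra
generated by the finite sets and countably many $B_\alpha$. That subalgebra
has countably many ultrafilters. So all reducts of $T$ to countable languages
are $\omega$-stable, and $T$ is totally transcendental.

We prove (1). Let $T_1\supseteq T$ be consistent of cardinality $\theta$; we
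may assume it has Skolem functions. Take $N'\models T_1$ containing elements
$b_n\in Q_n$ and a sequence $(e_\alpha:\alpha<\lambda)$ of distinct elements
which is $L(T_1)$-indiscernible over $\{b_n:n<\omega\}$. List the terms of
$L(T_1)$ as $\tau_\xi(y,\bar z)$, for $\xi<\theta$. Put $h_\xi(n)=k$ if
$\tau_\xi(b_n,e_u)\in Q_n\cap P_{\{k\}}$, and $h_\xi(n)=0$ if
$\tau_\xi(b_n,e_u)\notin Q_n$. This defines $h_\xi:\omega\to\omega$
independently of the increasing tuple $u$.

Let $v$ be the nonprincipal ultrafilter of $\mathcal B$ containing all the
$B_\alpha$. For any $h:\omega\to\omega$ and infinite $X\subseteq\omega$ there
are an infinite $X'\subseteq X$ and $C\in v$ with $h[X']\cap C=\emptyset$.
Indeed, if $h[X]$ is finite, let $C$ be its complement. Otherwise $h[X]$ is
not a pseudo-intersection of the tower, so $h[X]\setminus B_\alpha$ is
infinite for some $\alpha$, and we take $C=B_\alpha$.

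Using this, choose by recursion infinite sets $X_\xi$, decreasing modulo
finite sets, and $C_\xi\in v$, such that $h_\xi[X_\xi]\cap C_\xi=\emptyset$
for all $\xi<\theta$. At stage $\xi$ the earlier sets have a
pseudo-intersection because $\xi<\mathfrak t$. (This is the standard way to
avoid $\mathfrak t$ nowhere dense subsets of $\beta\omega\setminus\omega$;
compare \cite{BPS}.) Let $D$ be a nonprincipal ultrafilter on $\omega$
containing every $X_\xi$.

In $(N')^\omega/D$ let $b=(b_n)/D$, and let $M$ be the Skolem hull of $b$ and
the $e_\alpha$. Then $M\models T_1$ and $|M|\geq\lambda$. The class of $b$ is
generic, so
\[
 \{E(x,b)\}\cup\{P_B(x):B\in v\}
\]
is consistent. Every element of $M$ has the form $\tau_\xi(b,e_u)$ with $u$
increasing. If this element is $E$-equivalent to $b$, then for $D$-almost all
$n$ we have $\tau_\xi(b_n,e_u)\in Q_n$ and $h_\xi(n)\notin C_\xi$. So the
element is not in $P_{C_\xi}$. Thus $M$ omits the displayed type, and
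$M\rest L$ is not even $\aleph_0$-saturated.

For (2), work in the extension given by Fact~\ref{MA} for $\theta$. For each
ultrafilter $w$ of $\mathcal B$ we define $g_w:\omega\to\omega$ with
$g_w(n)\leq n$. If $w$ is principal at $k$, let $g_w(n)=\min(k,n)$. Otherwise
choose a pseudo-intersection $Z$ of $w$ with $0\in Z$, and let
$g_w(n)=\max\{k\in Z:k\leq n\}$. In both cases, for every $B\in w$ we have
$g_w(n)\in B$ for all but finitely many $n$.

Expand the countable structure $N$ by a function $G$ taking distinct elements
to $E$-inequivalent elements. Add also, for each $w$, a binary function $F_w$
such that, for $a\in Q_n$, the map $F_w(a,\cdot)$ is an injection of $N$ into
$\{(n,g_w(n),j):j<\omega\}$. The theory $T_1$ of the expansion has cardinality
$\theta$. For $B\in w$ it says that $F_w(x,z)\in P_B$ whenever $x$ lies
outside a certain finite union of classes $Q_m$.

Let $M\models T_1$ be uncountable. The function $G$ shows that $M$ has $|M|$
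generic classes. If $w$ is allowed in the class of $a$, then $F_w(a,\cdot)$
produces $|M|$ elements of colour $w$ in that class. By the description of
types above, $M\rest L$ is saturated. This proves (2).

Finally, (2) and Theorem~\ref{main} show that $T$ does not have the f.c.p.\ in
the extension. Whether a complete theory has the f.c.p.\ depends only on which
sentences belong to it, so the same is true in the ground model.
\end{proof}

A related question is studied by Kaplan, Ramsey and Shelah \cite{KRS2}. They
ask when every $T_1\supseteq T$ of cardinality $|T|$ has a model whose reduct
is $\mu$-saturated but not $\mu^+$-saturated. There only the reduct is assumed
to be $\mu$-saturated, and at singular $\mu$ the answer distinguishes among
unstable theories. By Lemma~\ref{singular}, these distinctions disappear when
the expanded model is itself $\mu$-saturated.

In summary, for infinite $\mu$ transferability depends only on $|T|$,
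stability, $\kappa(T)$ and the f.c.p., in the way stated in
Theorem~\ref{main}. For $\mu=0$ and $\lambda>|T|$ it is characterized by
Theorem~\ref{zero}, and by Theorem~\ref{tower} it is not determined by these
invariants. We have not given a general criterion for $\mu=0$ and
$\lambda\leq|T|$.

\begin{thebibliography}{KRS2}

\bibitem[BPS]{BPS} B. Balcar, J. Pelant and P. Simon, The space of
ultrafilters on $N$ covered by nowhere dense sets, \emph{Fundamenta
Mathematicae} \textbf{110}, 1980, 11--24.

\bibitem[BGS]{BGS} J. T. Baldwin, R. Grossberg and S. Shelah, Transfering
saturation, the finite cover property, and stability, \emph{Journal of
Symbolic Logic} \textbf{64}, 1999, 678--684; arXiv:math/9511205.

\bibitem[Ca]{Ca} E. Casanovas, Compactly expandable models and stability,
\emph{Journal of Symbolic Logic} \textbf{60}, 1995, 673--683.

\bibitem[CK]{CK} C. C. Chang and H. J. Keisler, \textbf{Model Theory}, third
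edition, North-Holland, 1990.

\bibitem[KRS1]{KRS1} I. Kaplan, N. Ramsey and S. Shelah, Criteria for exact
saturation and singular compactness, arXiv:2003.00597.

\bibitem[KRS2]{KRS2} I. Kaplan, N. Ramsey and S. Shelah, Exact saturation in
pseudo-elementary classes for simple and stable theories, arXiv:2009.08365.

\bibitem[KSS]{KSS} I. Kaplan, S. Shelah and P. Simon, Exact saturation in
simple and NIP theories, \emph{Journal of Mathematical Logic} \textbf{17},
2017.

\bibitem[Ke]{Ke} H. J. Keisler, Ultraproducts which are not saturated,
\emph{Journal of Symbolic Logic} \textbf{32}, 1967, 23--46.

\bibitem[Ku]{Ku} K. Kunen, \textbf{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem[MS1]{MS1} M. Malliaris and S. Shelah, Model-theoretic applications of
cofinality spectrum problems, arXiv:1503.08338.

\bibitem[MS2]{MS2} M. Malliaris and S. Shelah, A new look at interpretability
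and saturation, arXiv:1709.04899.

\bibitem[Pa]{Pa} J.-F. Pabion, Saturated models of Peano arithmetic,
\emph{Journal of Symbolic Logic} \textbf{47}, 1982, 625--637.

\bibitem[Sh]{Sh} S. Shelah, \textbf{Classification Theory and the Number of
Nonisomorphic Models}, revised edition, North-Holland, 1990.

\bibitem[Ul]{Ul} D. Ulrich, Pseudosaturation and the interpretability orders,
arXiv:1811.05448.

\end{thebibliography}
\end{document}
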